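\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\wt{\operatorname{wt}}
\def\tQ{\tilde{Q}}
\def\tR{\tilde{R}}

\title{An elementary proof of the hard-edge limit\\ for Muttalib--Borodin plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Betea and Occelli showed that the largest part of a volume-and-trace weighted plane partition has the same law as two last passage times, and that this law converges to a hard-edge Fredholm determinant. We give a short and complete proof which uses no insertion algorithm, no point process and no asymptotics of contour integrals. A martingale identifies the distribution function with one rectangular Schur polynomial, and the Laplace expansion of that polynomial converges term by term. The same argument covers finite rectangles growing at arbitrary rates.
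\end{abstract}

\section{Introduction}

\paragraph{Background.}
Weight a plane partition by its trace and by its volumes on the two sides of the main diagonal. Its diagonal slices are then discrete versions~\cite{fr05} of the biorthogonal ensembles of Muttalib~\cite{mut95} and Borodin~\cite{bor99}. The main theorem of Betea and Occelli~\cite[Thm.~2]{bo} identifies the largest part, in law, with two last passage percolation (LPP) times, and finds its limit at the hard edge.

Their proof uses row and column Robinson--Schensted--Knuth (RSK) insertion, the Greene--Krattenthaler theorem for each, and Okounkov's determinantal formula for Schur measures~\cite{oko01}. It ends with the asymptotics of a double contour integral and of its Fredholm determinant. The estimates for this last step are omitted in~\cite{bo}; the companion paper~\cite{bo2} is a longer account. When the two volume parameters agree, the limit is the Bessel law found by Johansson~\cite{joh08} for exponential weights. Byun, Jung and Simm~\cite{bjs26} recently treated that case in finite rectangles, through the $q$-Jacobi ensemble.

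\paragraph{Main contribution.}
We prove the whole of~\cite[Thm.~2]{bo}, as Thm.~\ref{thm:main} below, from the three textbook formulas for a Schur polynomial. There are three steps.
\begin{itemize}
\item Reveal the LPP weights one at a time. A certain determinant is a martingale, which starts as a Schur polynomial and ends as the indicator of $\{L\le n\}$. The same polynomial counts the plane partitions (Prop.~\ref{prop:rect}).
\item One Laplace expansion turns this polynomial into a finite sum of products (Prop.~\ref{prop:sum}).
\item The sum converges term by term to the Fredholm series. The only asymptotic input is Euler's product for the Gamma function.
\end{itemize}

The two finite identities are known. Prop.~\ref{prop:rect} follows from the Schur measure formula of Baik and Rains~\cite{br01}; it is stated by Yeliussizov~\cite{yel20} for one family of parameters, and see Motegi and Scrimshaw~\cite{ms} for two. Johansson~\cite{joh10} and, after him,~\cite{ms} derive the LPP law without RSK, by computing determinantal transition probabilities and summing them; see also~\cite{dw08}. Our martingale is a one-site substitute for that computation, and relation~\eqref{eq:push} plays the role of the boundary condition in Sch\"utz's Bethe ansatz~\cite{sch97}. Prop.~\ref{prop:sum} is a form of Day's formula~\cite{day75}, derived as in Bump and Gamburd~\cite{bg06}; for its relation to Fredholm expansions see~\cite{bm25,tie26}. Lemma~\ref{lem:gamma} adapts the product proof of $\Gamma_q\to\Gamma$ due to Gosper and Koornwinder~\cite{koo90}. Our contribution is the martingale argument and the direct passage from the finite sum to the limit. The soft-edge result~\cite[Thm.~5]{bo} is a separate theorem and is not treated here.

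\section{Main results}

\subsection{Plane partitions and geometric last passage percolation}

Fix\footnote{If $a=0$ or $q=0$, all the random variables below vanish. If $q=1$ or $\eta\theta=0$ (and $aq>0$), the model on the infinite quadrant is not defined.} $0<a\le1$, $0<q<1$ and $\eta,\theta>0$, and let $M,N\in\{1,2,\dots,\infty\}$. Put
\[
Q=q^\eta,\qquad \tQ=q^\theta,\qquad x_i=\sqrt a\,Q^{i-1/2},\qquad y_j=\sqrt a\,\tQ^{j-1/2}.
\]
A \emph{plane partition} is an $M\times N$ array $\Lambda$ of non-negative integers, finitely many of them non-zero, which decreases weakly along rows and columns. We draw $\Lambda$ with probability proportional to
\[
\wt(\Lambda)=Q^{\sum_{i>j}\Lambda_{i,j}}\,\Big(a\sqrt{Q\tQ}\Big)^{\sum_i\Lambda_{i,i}}\,\tQ^{\sum_{i<j}\Lambda_{i,j}}.
\]

On the same rectangle take independent weights with $\P(\omega_{i,j}=w)=(1-x_iy_j)(x_iy_j)^w$, $w\ge0$. Let $L_1$ be the largest total weight of a path from $(1,1)$ to $(M,N)$ with steps $(1,0)$ and $(0,1)$. Let $L_2$ be the same for paths from $(M,1)$ to $(1,N)$ with steps $(-1,0)$ and $(0,1)$. Since $\sum x_iy_j<\infty$, almost surely only finitely many weights are non-zero. So when $M$ or $N$ is infinite, $L_1$ and $L_2$ can be computed in any large enough finite rectangle.

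To describe the limit, fix $\alpha\ge0$ and write
\[
u_i=\tfrac\alpha2+\eta(i-\tfrac12),\qquad v_j=\tfrac\alpha2+\theta(j-\tfrac12),\qquad
F(\zeta)=\frac{\Gamma((u_1-\zeta)/\eta)}{\Gamma((v_1+\zeta)/\theta)}.
\]
The \emph{hard-edge kernel} of~\cite{bo} is
\begin{equation}\label{eq:kernel}
\tilde K_{he}(t,t')=e^{-\frac{t+t'}2}K_{he}(e^{-t},e^{-t'})
=\int\frac{d\zeta}{2\pi i}\int\frac{d\xi}{2\pi i}\,\frac{F(\zeta)}{F(\xi)}\,\frac{e^{-t\zeta+t'\xi}}{\zeta-\xi}.
\end{equation}
Here $\zeta$ runs in the right half-plane from $+\infty-i$ to $+\infty+i$, around the points $u_i$, and $\xi$ runs in the left half-plane from $-\infty-i$ to $-\infty+i$, around the points $-v_j$.\footnote{In~\cite{bo} the contours are written as vertical lines. For $\eta\ne\theta$ the integrand grows exponentially on one of them, so they must be read as these Hankel loops, which are also given in~\cite{bo2}.}

\begin{thm}\label{thm:main}
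For all $M,N$, the variables $L_1$, $L_2$ and $\Lambda_{1,1}$ have the same distribution. Let $L$ be any of them, let $q=e^{-\epsilon}$ and $a=e^{-\alpha\epsilon}$, and put
\[
R=\frac{1-Q^{M+1}}{1-Q},\qquad \tR=\frac{1-\tQ^{N+1}}{1-\tQ},\qquad \tau=\frac{\log R}\eta+\frac{\log\tR}\theta .
\]
Suppose $\epsilon\to0+$ and $M,N\to\infty$ at arbitrary rates, infinite values being allowed. Then for every $s\in\R$ and every $\tau'=\tau+o(1)$,
\[
\P(\epsilon L-\tau'<s)\longrightarrow\det(1-\tilde K_{he})_{L^2(s,\infty)}.
\]
In particular, for $M=N=\infty$,
\[
\lim_{\epsilon\to0+}\P\left(\epsilon L+\frac{\log(\epsilon\eta)}\eta+\frac{\log(\epsilon\theta)}\theta<s\right)=\det(1-\tilde K_{he})_{L^2(s,\infty)}.
\]
\end{thm}

The theorem rests on two exact formulas. In both, $M$ and $N$ are finite, $n\ge0$ is an integer and $L\in\{L_1,L_2,\Lambda_{1,1}\}$. We write $\Pi=\prod_{i\le M,\,j\le N}(1-x_iy_j)$, and $(n^N)$ is the partition with $N$ parts equal to $n$.

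\begin{prop}\label{prop:rect}
We have
\begin{equation}\label{eq:rect}
\P(L\le n)=\Pi\cdot(y_1\cdots y_N)^n\,s_{(n^N)}(x_1,\dots,x_M,y_1^{-1},\dots,y_N^{-1}).
\end{equation}
\end{prop}

\begin{prop}\label{prop:sum}
With $S\subseteq\{1,\dots,M\}$ and $T\subseteq\{1,\dots,N\}$, we have
\begin{equation}\label{eq:sum}
\P(L\le n)=\sum_{|S|=|T|}(-1)^{|S|}\Big(\det_{i\in S,\,j\in T}\frac1{1-x_iy_j}\Big)^2\prod_{i\in S}\phi_i\,x_i^{n+1}\prod_{j\in T}\psi_j\,y_j^{n+1},
\end{equation}
where
\[
\phi_i=\frac{\prod_{l\le N}(1-x_iy_l)}{\prod_{k\le M,\,k\ne i}(1-x_k/x_i)},\qquad
\psi_j=\frac{\prod_{k\le M}(1-x_ky_j)}{\prod_{l\le N,\,l\ne j}(1-y_l/y_j)}.
\]
\end{prop}

\begin{rem}
The limit has the same shape as~\eqref{eq:sum}. Put
\[
c_i=\frac{u_i+v_1}\theta,\qquad d_j=\frac{u_1+v_j}\eta,\qquad
A_i=\frac{(-1)^{i-1}\,\eta}{(i-1)!\,\Gamma(c_i)},\qquad B_j=\frac{(-1)^{j-1}\,\theta}{(j-1)!\,\Gamma(d_j)}.
\]
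We will show that $\det(1-\tilde K_{he})_{L^2(s,\infty)}$ equals
\begin{equation}\label{eq:limit}
\sum_{|S|=|T|}(-1)^{|S|}\Big(\det_{i\in S,\,j\in T}\frac1{u_i+v_j}\Big)^2\prod_{i\in S}A_ie^{-su_i}\prod_{j\in T}B_je^{-sv_j},
\end{equation}
where $S,T$ are finite sets of positive integers. As a check, for $\alpha=0$ and $\eta=\theta=1$ this begins $1-e^{-s}+\frac12e^{-2s}-\frac16e^{-3s}+\frac1{24}e^{-4s}$, in agreement with the Gumbel law.
\end{rem}

\subsection{Last passage percolation with power weights}

Because the rates in Thm.~\ref{thm:main} are arbitrary, it also contains the LPP statements of~\cite[Thms.~7 and~8]{bo}.\footnote{In~\cite[Thm.~8]{bo} the scaling factor and the inequality are printed the other way round.} For finite $M,N$, take independent $\omega^{\rm pow}_{i,j}$ with density $(u_i+v_j)x^{u_i+v_j-1}$ on $[0,1]$. Let $L^{\rm pow}_1$ and $L^{\rm pow}_2$ be the smallest products of these weights along the two families of paths above.

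\begin{cor}\label{cor:pow}
The variables $L_1^{\rm pow}$ and $L_2^{\rm pow}$ have the same distribution, and for $r>0$,
\[
\lim_{M,N\to\infty}\P\big(M^{1/\eta}N^{1/\theta}L_1^{\rm pow}>r\big)=\det(1-K_{he})_{L^2(0,r)}.
\]
\end{cor}

\section{Proofs}

Let $h_m$ be the complete symmetric polynomials, with $h_m=0$ for $m<0$. For a list of variables $\A$ and one more variable $z$,
\begin{equation}\label{eq:h}
h_m(\A,z)=h_m(\A)+z\,h_{m-1}(\A,z)\qquad\text{for all integers }m.
\end{equation}
Write $\mu\prec\lambda$ if $\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. For a partition $\lambda$ with at most $N\le K$ parts, the Schur polynomial $s_\lambda(z_1,\dots,z_K)$ is symmetric and equals each of
\begin{equation}\label{eq:schur}
\det_{1\le r,k\le N}h_{\lambda_k+r-k}(z),\qquad
\sum_{\emptyset=\mu^0\prec\cdots\prec\mu^K=\lambda}\ \prod_{k=1}^Kz_k^{|\mu^k|-|\mu^{k-1}|},\qquad
\frac{\det_{1\le r,k\le K}z_r^{\lambda_k+K-k}}{\det_{1\le r,k\le K}z_r^{K-k}};
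\end{equation}
see~\cite[I.3 and I.5]{mac}. We also use Cauchy's formula $\det[(1-x_iy_j)^{-1}]=\Delta(x)\Delta(y)/\prod_{i,j}(1-x_iy_j)$, where $\Delta$ is the Vandermonde product.

\begin{proof}[Proof of Prop.~\ref{prop:rect}]
\emph{The time $L_1$.} In this part the $x_i,y_j$ may be any numbers in $(0,1)$. Reveal the weights one at a time, in the order $(1,1),\dots,(1,N),(2,1),\dots,(M,N)$. At each stage let $g_k$ be the last passage time from $(1,1)$ to $(M,k)$, with hidden weights counted as $0$. Then $g_1\le\dots\le g_N$. Let $X_k$ list those $x_i$ for which $(i,k)$ is still hidden, and let $\A_k=(X_k,y_1^{-1},\dots,y_k^{-1})$. Define column vectors and their determinant by
\[
C_k(t)=y_k^{n-t}\prod_{x\in X_k}(1-xy_k)\cdot\big(h_{n-t+r-k}(\A_k)\big)_{1\le r\le N},\qquad
D=\det\big[C_1(g_1),\dots,C_N(g_N)\big].
\]
We show that $D$ is a martingale which starts at the right side of~\eqref{eq:rect} and ends at $\mathbf 1_{\{L_1\le n\}}$.

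Suppose the next site is $(i,j)$. Put $p=x_iy_j$, and let $C_j'$ be what $C_j$ becomes once this site is revealed; the other $C_k$ do not change. Taking $z=x_i$ and $z=y_k^{-1}$ in~\eqref{eq:h} gives, respectively,
\begin{gather}
C_j(t)=(1-p)\,C_j'(t)+p\,C_j(t+1),\label{eq:coin}\\
C_k(t)-C_k(t+1)\ \text{ is a multiple of }\ C_{k-1}(t+1)\quad\text{whenever }X_k=X_{k-1}.\label{eq:push}
\end{gather}
If $\omega_{i,j}=w$, the best path through $(i,j)$ has weight $g_j+w$, because all later sites on it are hidden. So $g$ becomes $g^w$, where $g^w_k=g_k$ for $k<j$ and $g_k^w=\max(g_k,g_j+w)$ for $k\ge j$. Let $D_w=\det[C_k(g_k^w)]_k$, and let $D'_w$ be the same determinant with $C_j'$ in place of $C_j$. Thus $D$ moves from $D_0$ to $D'_{\omega_{i,j}}$. We claim that
\begin{equation}\label{eq:step}
D_w=(1-p)D_w'+p\,D_{w+1}.
\end{equation}
Indeed, put $t=g_j+w$. The vector $g^{w+1}$ is obtained from $g^w$ by raising a run $g^w_j=\dots=g^w_l=t$ to $t+1$. By~\eqref{eq:coin}, $D_w$ is $(1-p)D'_w$ plus $p$ times the determinant in which only the $j$-th argument has been raised. Since $X_j=\dots=X_N$, relation~\eqref{eq:push} lets us raise the arguments $j+1,\dots,l$ in turn without changing that determinant. This proves~\eqref{eq:step}. As $D_w=0$ for large $w$, iteration gives $D_0=\sum_{w\ge0}(1-p)p^wD'_w$, which is the martingale property.

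At the start $g=0$, so $D=\Pi\cdot(y_1\cdots y_N)^n\det[h_{n+r-k}(\A_k)]$. By~\eqref{eq:h}, $h_m(\A_k)$ is $h_m(\A_N)$ plus a linear combination of $h_{m-1}(\A_N),\dots,h_{m-(N-k)}(\A_N)$, with coefficients independent of $m$. Column operations therefore replace every $\A_k$ by $\A_N$, and the first formula in~\eqref{eq:schur} gives the right side of~\eqref{eq:rect}.

At the end every $X_k$ is empty and $g_N=L_1$. If $g_N>n$, the last column vanishes. Suppose $g_N\le n$. For $t\le n$ the vector $C_1(t)=(y_1^{1-r})_r$ does not depend on $t$. By~\eqref{eq:push} and induction on $k$, the difference $C_k(t)-C_k(n)$ lies in the span of $C_1(n),\dots,C_{k-1}(n)$ for all $t\le n$. Hence $D=\det[C_k(n)]_k=\det[h_{r-k}(\A_k)]=1$. Taking expectations proves~\eqref{eq:rect} for $L_1$.

\emph{The time $L_2$.} Reversing the order of the rows turns $L_2$ into $L_1$ and reverses the list $x_1,\dots,x_M$. The right side of~\eqref{eq:rect} is symmetric in the $x_i$.

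\emph{The part $\Lambda_{1,1}$.} The diagonals $\lambda^d=(\Lambda_{i,j})_{j-i=d}$ identify plane partitions with chains $\emptyset=\lambda^{-M}\prec\dots\prec\lambda^0\succ\dots\succ\lambda^N=\emptyset$, and
\[
\wt(\Lambda)=\prod_{i=1}^Mx_i^{|\lambda^{1-i}|-|\lambda^{-i}|}\prod_{j=1}^Ny_j^{|\lambda^{j-1}|-|\lambda^j|}.
\]
If $\Lambda_{1,1}\le n$, put $\mu^d=\lambda^d$ for $d\le0$, and for $d>0$ form $\mu^d$ by placing $d$ parts equal to $n$ in front of $\lambda^d$. This is a bijection onto the chains $\emptyset=\mu^{-M}\prec\dots\prec\mu^N=(n^N)$, since in any such chain interlacing forces $\mu^d$ to begin with $d$ parts equal to $n$. Moreover $|\lambda^{j-1}|-|\lambda^j|=n-(|\mu^j|-|\mu^{j-1}|)$ for $j\ge1$. The second formula in~\eqref{eq:schur} now gives
\[
\sum_{\Lambda_{1,1}\le n}\wt(\Lambda)=(y_1\cdots y_N)^n\,s_{(n^N)}(x_M,\dots,x_1,y_1^{-1},\dots,y_N^{-1})=\Pi^{-1}\,\P(L_1\le n).
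\]
Letting $n\to\infty$ shows that the total weight is $\Pi^{-1}$, and~\eqref{eq:rect} follows.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:sum}]
The $M+N$ variables $z$ in~\eqref{eq:rect} are distinct. Expand the numerator of the third formula in~\eqref{eq:schur} along its first $N$ columns. All the minors are Vandermonde determinants up to a monomial factor, and we get
\[
s_{(n^N)}(z)=\sum_{|I|=N}\ \prod_{r\in I}z_r^n\prod_{r\in I,\,k\notin I}\frac1{1-z_k/z_r}.
\]
A set $I$ selects the variables $x_i$ with $i\in S$ and $y_l^{-1}$ with $l\notin T$, for some $S,T$ of equal size $m$. Put $P=\prod_{i\in S}x_i\prod_{j\in T}y_j$. The corresponding term of~\eqref{eq:rect} is
\[
\frac{P^n\,\Pi}{\prod_{k\notin S,\,l\notin T}(1-x_ky_l)\ \prod_{i\in S,\,j\in T}\big(1-\frac1{x_iy_j}\big)\ \prod_{i\in S,\,k\notin S}\big(1-\frac{x_k}{x_i}\big)\ \prod_{j\in T,\,l\notin T}\big(1-\frac{y_l}{y_j}\big)}.
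\]
Completing the products to form $\phi_i$ and $\psi_j$, this becomes
\[
P^n\prod_{i\in S}\phi_i\prod_{j\in T}\psi_j\cdot
\frac{\prod_{i,k\in S,\,i\ne k}\big(1-\frac{x_k}{x_i}\big)\prod_{j,l\in T,\,j\ne l}\big(1-\frac{y_l}{y_j}\big)}{\prod_{i\in S,\,j\in T}(1-x_iy_j)\big(1-\frac1{x_iy_j}\big)}.
\]
In the last fraction the numerator is $P^{1-m}\Delta(x_S)^2\Delta(y_T)^2$ and the denominator is $(-1)^mP^{-m}\prod_{S\times T}(1-x_iy_j)^2$. Cauchy's formula gives~\eqref{eq:sum}.
\end{proof}

For the limit we need a truncated form of Euler's product. Write $(z;\rho)_N=\prod_{0\le k<N}(1-z\rho^k)$, and for $0<\rho<1$ and $c>0$ put
\[
\Gamma_{\rho,N}(c)=\frac{(\rho;\rho)_N}{(\rho^c;\rho)_N}\Big(\frac{1-\rho^{N+1}}{1-\rho}\Big)^{c-1}
=\prod_{k=1}^N\frac{1-\rho^k}{1-\rho^{k+c-1}}\Big(\frac{1-\rho^{k+1}}{1-\rho^k}\Big)^{c-1}.
\]

\begin{lem}\label{lem:gamma}
If $c\ge2$, then $\Gamma_{\rho,N}(c)\ge1$. For each $c>0$, $\Gamma_{\rho,N}(c)\to\Gamma(c)$ as $\rho\to1-$ and $N\to\infty$ at arbitrary rates.
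\end{lem}

\begin{proof}
Let $\rho=e^{-b}$ and $f(t)=\log(1-\rho^t)$. Then $f''(t)=-b^2/(4\sinh^2(bt/2))$ lies in $[-t^{-2},0]$. The logarithm of the $k$-th factor is
\[
(c-1)\big[f(k+1)-f(k)\big]-\big[f(k+c-1)-f(k)\big].
\]
For $c\ge2$ this is non-negative, by concavity. For fixed $c>0$ it is $O(k^{-2})$ uniformly in $\rho$, by Taylor's formula at $k$. By dominated convergence the product tends to $\prod_{k\ge1}\frac k{k+c-1}(1+\frac1k)^{c-1}$, which is Euler's product for $\Gamma(c)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
\emph{Reduction to finite rectangles.} For finite $M,N$ the three laws agree by Prop.~\ref{prop:rect}. If $M$ or $N$ is infinite, exhaust the rectangle by finite ones. The times $L_1,L_2$ stabilize almost surely. The sums of $\wt(\Lambda)$, with or without the condition $\Lambda_{1,1}\le n$, converge monotonically, to limits at most $\prod_{i,j}(1-x_iy_j)^{-1}<\infty$. So each distribution function is the limit of the finite ones, and the laws still agree.

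Now work along a sequence with $\epsilon\to0+$ and $M,N\to\infty$, and note that $\tau\to\infty$. The event $\epsilon L-\tau'<s$ is the event $L\le n$, where $n+1=\lceil(s+\tau')/\epsilon\rceil$. Thus $n\ge0$ eventually, and
\[
\sigma:=\epsilon(n+1)-\tau\longrightarrow s.
\]
If $M$ or $N$ is infinite, keep $n$ and replace the infinite values by finite ones, larger than $1/\epsilon$ and so large that $\P(L\le n)$ and $\tau$ change by less than $\epsilon$. We may therefore assume that $M,N$ are finite and use~\eqref{eq:sum}.

\emph{The termwise limit.} We have $x_i=e^{-\epsilon u_i}$ and $y_j=e^{-\epsilon v_j}$, so $x_iy_l=\tQ^{c_i+l-1}$ and $x_k/x_i=Q^{k-i}$. Hence
\[
\phi_i=\frac{(\tQ^{c_i};\tQ)_N}{(Q;Q)_{M-i}\prod_{k=1}^{i-1}(1-Q^{-k})}
=\epsilon\,\frac{(\tQ;\tQ)_N}{(Q;Q)_M}\,R^i\,\tR^{c_i-1}A_i^\epsilon,
\]
where
\[
A_i^\epsilon=\frac{1-Q}{\epsilon}\cdot\frac1{\Gamma_{\tQ,N}(c_i)}\cdot\prod_{k=1}^{i-1}\frac{1-Q}{1-Q^{-k}}\cdot\prod_{k=1}^i\frac{1-Q^{M+1-k}}{1-Q^{M+1}}.
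\]
Each factor has an evident limit and bound:
\begin{itemize}
\item $(1-Q)/\epsilon$ is at most $\eta$ and tends to $\eta$;
\item $1/\Gamma_{\tQ,N}(c_i)$ tends to $1/\Gamma(c_i)$ and is bounded uniformly in $i$, by Lemma~\ref{lem:gamma}, since only finitely many $c_i$ are below $2$;
\item $(1-Q)/(1-Q^{-k})=-1/(Q^{-1}+\dots+Q^{-k})$ has modulus at most $1/k$ and tends to $-1/k$;
\item $(1-Q^{M+1-k})/(1-Q^{M+1})$ lies in $[1-\frac k{M+1},1]$, by concavity of $t\mapsto1-Q^t$.
\end{itemize}
So $A_i^\epsilon\to A_i$, and $|A_i^\epsilon|\le\kappa/(i-1)!$ for a constant $\kappa$. Exchanging the roles of rows and columns,
\[
\psi_j=\epsilon\,\frac{(Q;Q)_M}{(\tQ;\tQ)_N}\,\tR^j\,R^{d_j-1}B_j^\epsilon,\qquad B_j^\epsilon\to B_j,\qquad|B_j^\epsilon|\le\frac\kappa{(j-1)!}.
\]
Since $d_j+i-1=(u_i+v_j)/\eta$ and $c_i+j-1=(u_i+v_j)/\theta$, we get $\phi_i\psi_j=\epsilon^2A_i^\epsilon B_j^\epsilon e^{\tau(u_i+v_j)}$. Pairing the elements of $S$ with those of $T$, formula~\eqref{eq:sum} becomes
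\[
\P(L\le n)=\sum_{|S|=|T|}(-1)^{|S|}\Big(\det_{i\in S,\,j\in T}\frac\epsilon{1-e^{-\epsilon(u_i+v_j)}}\Big)^2\prod_{i\in S}A^\epsilon_ie^{-\sigma u_i}\prod_{j\in T}B^\epsilon_je^{-\sigma v_j}.
\]
Each term tends to the matching term of~\eqref{eq:limit}. The largest matrix entry is the one with $i=j=1$, which stays below some constant $\kappa_1$. By Hadamard's inequality, a squared determinant of size $m$ is at most $(\kappa_1^2m)^m$. Eventually $\sigma\ge s-1$, so the terms are dominated by a fixed family with sum at most
\[
\sum_{m\ge0}\frac{(\kappa_1^2m)^m}{m!^2}\Big(\sum_{i\ge1}\frac{\kappa\,e^{(1-s)u_i}}{(i-1)!}\Big)^m\Big(\sum_{j\ge1}\frac{\kappa\,e^{(1-s)v_j}}{(j-1)!}\Big)^m<\infty .
\]
Hence $\P(L\le n)$ converges to~\eqref{eq:limit}.

\emph{Identification of the limit.} By the reflection formula, $F(\zeta)$ and $1/F(\xi)$ decay faster than any exponential along their loops in~\eqref{eq:kernel}, and on the vertical segments crossing the loops midway between consecutive poles. The residue of $F$ at $u_i$ is $-A_i$, and the $\zeta$ loop is clockwise. The residue of $1/F$ at $-v_j$ is $B_j$, and the $\xi$ loop is counterclockwise. Therefore\footnote{This is the series of~\cite[Rem.~3]{bo}, with the factor $\eta\theta$ coming from the residues restored.}
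\[
\tilde K_{he}(t,t')=\sum_{i,j\ge1}A_ie^{-u_it}\,\frac1{u_i+v_j}\,B_je^{-v_jt'}.
\]
For $t,t'\ge s$ the sum of the absolute values is $O(e^{-u_1t-v_1t'})$, which justifies the interchanges below. The same series shows that $\tilde K_{he}$ is trace class on $L^2(s,\infty)$. By the Cauchy--Binet formula, applied twice,
\[
\det_{1\le k,l\le m}\tilde K_{he}(t_k,t_l)=\sum_{|S|=|T|=m}\ \det_{i\in S,\,k}\big[A_ie^{-u_it_k}\big]\ \det_{i\in S,\,j\in T}\Big[\frac1{u_i+v_j}\Big]\ \det_{j\in T,\,l}\big[B_je^{-v_jt_l}\big].
\]
Its integral form (Andr\'eief's identity) gives
\[
\frac1{m!}\int_{(s,\infty)^m}\det_{i\in S,\,k}\big[e^{-u_it_k}\big]\det_{j\in T,\,l}\big[e^{-v_jt_l}\big]\,dt_1\cdots dt_m=\det_{i\in S,\,j\in T}\frac{e^{-s(u_i+v_j)}}{u_i+v_j}.
\]
So the $m$-th term $\frac{(-1)^m}{m!}\int\det[\tilde K_{he}(t_k,t_l)]\,dt$ of the Fredholm series is the part of~\eqref{eq:limit} with $|S|=|T|=m$. This proves the limit. Finally, when $M=N=\infty$ we have $R=1/(1-Q)$ and $\tR=1/(1-\tQ)$, so we may take $\tau'=-\eta^{-1}\log(\epsilon\eta)-\theta^{-1}\log(\epsilon\theta)$.
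\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:pow}]
The variables $\lfloor-\epsilon^{-1}\log\omega^{\rm pow}_{i,j}\rfloor$ are geometric with parameters $e^{-\epsilon(u_i+v_j)}=x_iy_j$. Under this coupling,
\[
0\le-\log L_k^{\rm pow}-\epsilon L_k\le\epsilon(M+N),\qquad k=1,2.
\]
Letting $\epsilon\to0$ with $M,N$ fixed gives the equality in distribution. For the limit take $\epsilon=(M+N)^{-2}$. Then the error above is $o(1)$, and $\tau=\log(M^{1/\eta}N^{1/\theta})+o(1)$. Apply Thm.~\ref{thm:main} with $s=-\log r$, and substitute $x=e^{-t}$ in the Fredholm series.
\end{proof}

\end{document}
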